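\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{hyperref,cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}

\title{Intervals of Balance Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brightwell's problem of describing the numbers that occur as balance constants of finite partial orders. We prove that these numbers are dense in the interval $[\frac4{11},\frac12]$, and that a number in $[\frac8{17},\frac12]$ is a balance constant if and only if it is rational. Both results hold already for partial orders of width two.
\end{abstract}

\section{Introduction}

The balance constant of a finite partial order measures how evenly a single comparison can split its linear extensions. It is a rational number no larger than $\frac12$, and the $\frac13$~--~$\frac23$ conjecture, for which proofs have recently appeared, asserts that it is at least $\frac13$ unless the order is total. Brightwell~\cite{Bri99} raised the broader problem of describing the set of values that it can take. Work on this problem has concentrated on the smallest values, and has shown that the set has a gap immediately above $\frac13$. To our knowledge, it has remained open whether such gaps occur throughout the range, or whether the set is dense in some interval.

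In this paper we settle this question. We show that there are no gaps above $\frac4{11}$, which determines the closure of the set on nine elevenths of the interval from $\frac13$ to $\frac12$. From $\frac8{17}$ onward we determine the set itself: it contains every rational number up to $\frac12$. The difficulty in both results is that the balance constant is a maximum over all pairs of elements. The structure that tunes the probability of one pair must be arbitrarily large, and must not contain a better balanced pair of its own. We build it from a few small pieces whose behavior can be checked by hand.

\section{Preliminaries}

\subsection{Balance constants}

Let $P$ be a finite partial order that is not total, and write $\Pr[x<y]$ for the fraction of its linear extensions that place $x$ before $y$. The \emph{balance constant} of $P$ is
$$\delta(P)=\max_{x\ne y}\min\left\{\Pr[x<y],\Pr[y<x]\right\},$$
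and we let $\BB$ denote the set of all balance constants.

Linial~\cite{Lin84} proved that $\delta(P)\ge\frac13$ when $P$ has width two, and Sah~\cite{Sah21} proved that no partial order of width two has its balance constant strictly between $\frac13$ and $0.3387$. For arbitrary width, Aguilera~\cite{Agu26}, building on work of Bai and Chan and of Heilman, has given a computer-assisted proof that every member of $\BB$ other than $\frac13$ exceeds $\frac13+10^{-8}$. Aires, Bai, Chan, and Heilman have announced the same statement with the bound $0.3337$ (see~\cite{DolMen26}). In the other direction, Chen~\cite{Che18} and Sah~\cite{Sah21} found sequences of balance constants with limits $0.34889\ldots$ and $0.34884\ldots$, the latter close to the values in Peczarski's computer searches~\cite{Pec19}. Sah's value has since been lowered slightly, most recently by Dolores-Cuenca and Mendoza-Cortes~\cite{DolMen26}. These constructions produce individual limit points of $\BB$, whereas we seek whole intervals of them.

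\subsection{Strips}

We use the standard description of width-two partial orders by lattice paths, as in~\cite{Sah21}. Fix two lattice paths, with unit steps up and to the right, from the origin to a common endpoint. Let their points on the line $i+j=k$ have first coordinates $p_k$ and $q_k$, and suppose that $p_k\le q_k$ for all $k$. The lattice points $(i,k-i)$ with $p_k\le i\le q_k$ form \emph{level} $k$ of a \emph{strip}.

The \emph{forward count} of a point is the number of lattice paths within the strip from the origin to that point, and its \emph{backward count} is the number of such paths from that point to the end. Its \emph{weight} is the product of these two counts. Every level has the same total weight. A \emph{cut} divides a level into two nonempty sets of consecutive points, its \emph{sides}. The \emph{balance} of the cut is the weight of its lighter side divided by the total weight.

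\begin{lemma}
\label{lem:strip}
For every strip with at least one cut, there is a partial order of width two whose balance constant is the largest balance of a cut of the strip.
\end{lemma}

\begin{proof}
Read a lattice path as an ordering of two chains $x_1<x_2<\cdots$ and $y_1<y_2<\cdots$, in which a step to the right places the next $x$ and a step up places the next $y$. Let $P$ be the intersection of the orderings given by the two boundary paths. A path places $x_i$ before $y_j$ exactly when its point on level $k=i+j-1$ has first coordinate at least $i$. Thus $x_i<y_j$ in $P$ when $i\le p_k$, and $y_j<x_i$ in $P$ when $i>q_k$. It follows that the linear extensions of $P$ are the paths that stay in the strip. The incomparable pairs are those with $p_k<i\le q_k$. They correspond to the cuts, and the weights of the two sides of a cut count the linear extensions with the two orders of its pair.
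\end{proof}

There are four ways of passing from one level to the next, according to the directions taken by the two boundary paths. We call them \emph{steps}. In step $\sE$ the level expands, and its vector $(t_1,\dots,t_h)$ of forward counts becomes
$$(t_1,\ t_1+t_2,\ \dots,\ t_{h-1}+t_h,\ t_h).$$
Step $\sA$ produces the same vector without its last entry, step $\sB$ produces it without its first entry, and step $\sC$ produces it without either. Backward counts are carried backward across $\sE$, $\sC$, $\sA$, and $\sB$ by the rules for $\sC$, $\sE$, $\sB$, and $\sA$, respectively.

It is convenient also to allow a \emph{flip}, written $*$, which reverses the order in which we list the points of the current level and of all later levels. A flip merely exchanges the meanings of $\sA$ and $\sB$ from then on. Therefore, any word of steps and flips that starts and ends with a one-point level, and never empties a level, describes a strip. Reading a word backward, while exchanging $\sE$ with $\sC$ and $\sA$ with $\sB$, exchanges forward and backward counts. We call this operation \emph{reversal}.

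On a level with two points, write the forward counts as a multiple of $(L,1)$ and the backward counts as a multiple of $(R,1)$. We call $L$ the \emph{forward ratio}, $R$ the \emph{backward ratio}, and $LR$ the \emph{odds} of the level. Its cut has balance at most $LR/(1+LR)$, with equality when $LR\le1$. The odds $\frac47$, $\frac7{12}$, $\frac34$, and $\frac89$ correspond in this way to the balances $\frac4{11}$, $\frac7{19}$, $\frac37$, and $\frac8{17}$.

\subsection{Sums of Cantor sets}

A \emph{subdivision} of a closed interval removes an open \emph{gap} from its interior, leaving two closed \emph{pieces}, and continues recursively in each piece, so that the lengths of the pieces tend uniformly to zero. The points that are never removed form the \emph{limit set}. We call a subdivision \emph{thick} if every gap is at most as long as each of the two pieces created with it. The next lemma is due to Hall~\cite{Hal47}, who applied it to continued fractions. We include a proof, by the argument of Newhouse~\cite{New79}.

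\begin{lemma}
\label{lem:hall}
Let $J_1$ and $J_2$ be intervals whose lengths are within a factor of three of each other, and let $S_1$ and $S_2$ be the limit sets of thick subdivisions of them. Then $S_1+S_2=J_1+J_2$.
\end{lemma}

\begin{proof}
Let $z\in J_1+J_2$, and suppose that the compact sets $S_1$ and $z-S_2$ are disjoint. Call a gap $(u_1,u_2)$ of one of them and a gap $(v_1,v_2)$ of the other \emph{linked} if $u_1<v_1<u_2<v_2$. The intervals $J_1$ and $z-J_2$ intersect, so the left endpoint of one of them, say $J$, lies in a gap $U$ of the other. A gap takes up at most a third of its interval, so $U$ is no longer than $J$. The right endpoint of $U$ therefore lies in a gap of $J$, and this gap is linked with $U$.

Now consider any linked pair, and assume by symmetry that $(u_1,u_2)$ is at least as long as $(v_1,v_2)$. By thickness, $v_2$ lies in the right piece created with $(u_1,u_2)$. It thus lies in a deeper gap of the same subdivision, which is again linked with $(v_1,v_2)$. Repeating this replacement gives linked pairs in which one gap is arbitrarily short. Each gap of a linked pair has its endpoints in one of our two sets and contains a point of the other. So the sets are at distance zero, a contradiction.
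\end{proof}

\section{Gadgets and tails}

We assemble our strips from \emph{gadgets}, words that lead from one two-point level to another. In this section we describe the gadgets, and then a family of words made from them in which no cut is well balanced.

\subsection{Gadgets}

Suppose that a gadget $X$ has forward counts $(L,1)$ on its first level and backward counts $(R,1)$ on its last level, after any flip. We write $X(R)$ for the resulting backward ratio on its first level. Concatenating gadgets composes these functions.

The simplest gadget is $H_s=\sB^s*$. It describes one element sliding along a chain, the configuration of Linial's proof~\cite{Lin84}, which Eppstein~\cite{Epp14} calls a \emph{ladder}. Its levels have weights
\begin{equation}
\label{eq:ladder}
(L+j,\ s-j+R),\qquad j=0,1,\dots,s,
\end{equation}
and $H_s(R)=1/(s+R)$. We abbreviate $H_1$ to $T$. The other four gadgets are given in Table~\ref{tab:counts}, from which we read
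$$D(R)=\frac{1+2R}{2+R},\qquad F(R)=\frac{3+R}{3+3R},\qquad Z(R)=\frac{9+5R}{10+9R},\qquad G(R)=\frac{10+5R}{9+7R}.$$
The function $D$ is increasing and the others are decreasing. For each of our gadgets $X$ other than $G$, the forward ratio on the last level is $X(L)$. For $G$ it is $(7+5L)/(9+10L)$.

\begin{table}[t]
\centering
$\begin{array}{l|l|l}
\text{gadget}&\text{forward counts}&\text{backward counts}\\ \hline
D=\sE\sC&(L,\ 1)&(1+2R,\ 2+R)\\
&(L,\ 1+L,\ 1)&(R,\ 1+R,\ 1)\\
&(1+2L,\ 2+L)&(R,\ 1)\\ \hline
F=\sE\sB\sC*&(L,\ 1)&(3+R,\ 3+3R)\\
&(L,\ 1+L,\ 1)&(1,\ 2+R,\ 1+2R)\\
&(1+2L,\ 2+L,\ 1)&(1,\ 1+R,\ R)\\
&(3+3L,\ 3+L)&(1,\ R)\\ \hline
Z=\sE\sB\sA\sB\sC*&(L,\ 1)&(9+5R,\ 10+9R)\\
&(L,\ 1+L,\ 1)&(3+R,\ 6+4R,\ 4+5R)\\
&(1+2L,\ 2+L,\ 1)&(3+R,\ 3+3R,\ 1+2R)\\
&(1+2L,\ 3+3L,\ 3+L)&(1,\ 2+R,\ 1+2R)\\
&(4+5L,\ 6+4L,\ 3+L)&(1,\ 1+R,\ R)\\
&(10+9L,\ 9+5L)&(1,\ R)\\ \hline
G=\sE\sA\sB\sB\sC*&(L,\ 1)&(10+5R,\ 9+7R)\\
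&(L,\ 1+L,\ 1)&(4+R,\ 6+4R,\ 3+3R)\\
&(L,\ 1+2L,\ 2+L)&(1,\ 3+R,\ 3+3R)\\
&(1+3L,\ 3+3L,\ 2+L)&(1,\ 2+R,\ 1+2R)\\
&(4+6L,\ 5+4L,\ 2+L)&(1,\ 1+R,\ R)\\
&(9+10L,\ 7+5L)&(1,\ R)
\end{array}$
\caption{The counts on each level of four gadgets. The last level is shown before any flip.}
\label{tab:counts}
\end{table}

\begin{table}[t]
\centering
$\begin{array}{l|l|l}
&\text{total weight }N&\text{one side of each cut on a three-point level}\\ \hline
D&2+L+R+2LR&LR,\quad 1\\
F&3+3L+3R+LR&L,\quad R,\quad 1+2L,\quad 1+2R\\
Z&10+9L+9R+5LR&L(3+R),\quad 1+2L,\quad 4+5L,\quad (1+2L)(3+R),\\
&&R(3+L),\quad 1+2R,\quad 4+5R,\quad (1+2R)(3+L)\\
G&9+10L+7R+5LR&L(4+R),\quad 3+3R,\quad L,\quad 3+7L+R+2LR,\\
&&1+3L,\quad (2+L)(1+2R),\quad 4+6L,\quad R(2+L)
\end{array}$
\caption{Weights obtained from Table~\ref{tab:counts}.}
\label{tab:weights}
\end{table}

We call the cuts on three-point levels \emph{internal}. The balance of an internal cut is at most the corresponding entry of Table~\ref{tab:weights} divided by $N$. The numerator and denominator of this quotient are affine in each of $L$ and $R$, so it is monotone in each variable when the other is fixed. Its maximum over a rectangle is therefore attained at a corner, and we refer to this way of bounding it as \emph{checking corners}.

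\subsection{Tails}

Define
$$a=\frac{\sqrt{13}-2}{3},\qquad m=\frac{\sqrt{13}-1}{4},\qquad b=\frac{\sqrt{13}-1}{3}.$$
These numbers satisfy $T(b)=a$, $T(a)=m$, $D(m)=b$, and $\frac8{15}<a<m<\frac{15}{23}<b<\frac78$. A \emph{block} is one of the four words $T$, $FT$, $ZT$, and $DT$. The blocks map the interval $K=[a,b]$ onto four disjoint subintervals of itself, which to five decimal places are
\begin{align*}
T(K)&=[a,m]=[0.53518,\,0.65139],& FT(K)&=[F(m),F(a)]=[0.73703,\,0.76759],\\
ZT(K)&=[Z(m),Z(a)]=[0.77270,\,0.78803],& DT(K)&=[D(a),b]=[0.81665,\,0.86852].
\end{align*}

A \emph{tail} is a finite sequence of blocks followed by the word $DT\sC$, which ends the strip. Its \emph{value} is the backward ratio on its first level. The tail with no blocks has value $D(T(1))=\frac45$, so every tail has its value in $K$. In particular, within any block $XT$ of a tail, the backward ratio between $X$ and $T$ lies in $[a,m]$.

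\begin{lemma}
\label{lem:tail}
Suppose that a strip ends with a tail whose first level has forward ratio $L$.
\begin{enumerate}
\item If $L\in[a,m]$, then every cut of the tail has balance at most $\frac4{11}$.
\item If $L\in[\frac12,\frac23]$, then every cut of the tail has balance at most $\frac7{19}$.
\item If $L\in[\frac12,1]$, then every cut of the tail after its first level has balance at most $\frac37$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of blocks. The first level has odds at most $mb<\frac{15}{23}\cdot\frac78<\frac47$ in case~1, and at most $\frac23b<\frac7{12}$ in case~2, so we need only consider later levels. If there are no blocks, then in all three cases the internal cuts of $D$ have balance less than $\frac13$, and the next two levels have odds $\frac12D(L)\le\frac12$ and $T(D(L))\le\frac59<\frac47$.

If the first block is $T$, the remaining tail has forward ratio $T(L)$. This lies in $[a,m]$ in case~1 and in $[\frac12,\frac23]$ in the other cases, and the induction hypothesis applies.

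Otherwise the first block is $XT$, with $X\in\{D,F,Z\}$. In the three cases, $X(L)$ lies in $K$, in $[\frac12,\frac78]$, and in $[\frac12,1]$. So the level between $X$ and $T$ has odds at most $mb<\frac47$, at most $\frac78m<\frac47$, and at most $m<\frac34$, respectively. The remaining tail has forward ratio $T(X(L))$, which again lies in $[a,m]$ in case~1 and in $[\frac12,\frac23]$ otherwise. For the internal cuts of $X$ we check corners, with $R\in[\frac8{15},\frac{15}{23}]$ and with $L$ in $[\frac8{15},\frac{15}{23}]$, in $[\frac12,\frac23]$, and in $[\frac12,1]$. The largest quotients come from the entries $(1+2L)(3+R)$ and $(1+2R)(3+L)$ of $Z$. They are $\frac{2809}{7731}<\frac4{11}$, $\frac{371}{1012}<\frac7{19}$, and $\frac{159}{397}<\frac37$.
\end{proof}

\subsection{The values of tails}

We subdivide $K$ as follows. First we split it into $K^-=[a,m]$ and $K^+=[F(m),b]$. Next we split $K^+$ into $[F(m),Z(a)]$ and $DT(K)$, and then we split $[F(m),Z(a)]$ into $FT(K)$ and $ZT(K)$. For every sequence $W$ of blocks, we subdivide $W(K)$ by the images under $W$ of these three splits. The functions $T$, $D$, $F$, and $Z$ map $[\frac12,1]$ into itself with derivatives of absolute value less than $\frac12$, so the lengths of the pieces tend uniformly to zero. Let $S$ be the limit set.

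Each $x\in S$ determines an infinite sequence of blocks $W_1,W_2,\dots$ such that $x\in W_1\cdots W_n(K)$ for all $n$. We call the tail with blocks $W_1,\dots,W_n$ the \emph{$n$th tail of $x$}. Its value also lies in $W_1\cdots W_n(K)$, and hence tends to $x$.

\begin{lemma}
\label{lem:thick}
For every $c\ge0$, the image of this subdivision under $x\mapsto\log(c+x)$ is thick.
\end{lemma}

\begin{proof}
Each of the first three splits has pieces $[p,q]$ and $[r,s]$ that satisfy
$$r-q\le q-p\qquad\text{and}\qquad\frac1q-\frac1r\le\frac1r-\frac1s.$$
To three decimal places, these inequalities read $0.086\le0.116$ and $0.178\le0.205$ for the first split, $0.029\le0.051$ and $0.044\le0.073$ for the second, and $0.005\le0.031$ and $0.009\le0.025$ for the third.

Every split that we must consider is the image of one of these three under a map $\psi(x)=\log(c+W(x))$. Here $c+W(x)=(c_1x+c_2)/(c_3x+c_4)$ for some nonnegative $c_i$, so $|\psi'(x)|$ is proportional to $1/\bigl((c_1x+c_2)(c_3x+c_4)\bigr)$. Thus $|\psi'(x)|$ is nonincreasing and $x^2|\psi'(x)|$ is nondecreasing. It follows that
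$$\int_q^r|\psi'|\le(r-q)|\psi'(q)|\le\int_p^q|\psi'|
\qquad\text{and}\qquad
\int_q^r|\psi'|\le\Bigl(\frac1q-\frac1r\Bigr)r^2|\psi'(r)|\le\int_r^s|\psi'|,$$
as required.
\end{proof}

\section{Real values}

To approximate a given real number by balance constants, we join the reversal of one tail to another tail, and arrange for the best cut to lie where they meet. We use one kind of junction for targets up to $\frac37$ and another for larger targets.

\subsection{Direct junctions}

If we attach a tail of value $\beta$ directly to the reversal of a tail of value $\alpha$, their common level has odds $\alpha\beta$. We call its cut the \emph{central cut}. By reversal, any bound for the second tail has a counterpart for the first.

\begin{lemma}
\label{lem:direct}
In a direct junction with $\alpha,\beta\in K^+$, let the second tail begin with the block $XT$, write $\beta=X(R)$, and let $\gamma$ be the balance of the central cut. If $X=F$, or if $X=Z$ and $\alpha\ge F(R)$, then every cut of the second tail has balance at most $\max\{\gamma,\frac4{11}\}$. If $X=D$, then every cut of the second tail has balance at most $\max\{\gamma,\frac7{19}\}$.
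\end{lemma}

\begin{proof}
The gadget $X$ is entered with forward ratio $L=\alpha$, and $\frac8{15}<R<L<\frac78$.

Suppose first that $X$ is $F$ or $Z$. Then $X(L)\in K$, so the level after $X$ has odds less than $\frac47$, and case~1 of Lemma~\ref{lem:tail} applies after the first block. For $F$, the largest entry of Table~\ref{tab:weights} is $1+2L$. Its quotient by $N$ is greatest at $(L,R)=(\frac78,\frac8{15})$, where it equals $\frac{330}{923}<\frac4{11}$. For $Z$, the largest entry is $(1+2L)(3+R)$, while the lighter side of the central cut has weight $L(9+5R)$. The first of these is at most the second exactly when $L\ge F(R)$.

If $X=D$, the internal cuts have balance less than $\frac13$. The cut after $D$ has a side of weight $R(1+2L)$, which is less than the weight $L(1+2R)$ of the lighter side of the central cut. Since $T(D(L))\in[\frac12,\frac23]$, case~2 of Lemma~\ref{lem:tail} applies after the first block.
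\end{proof}

\begin{lemma}
\label{lem:low}
Every $r\in[\frac4{11},\frac37]$ is a limit of balance constants of partial orders of width two.
\end{lemma}

\begin{proof}
Let $\rho=r/(1-r)\in[\frac47,\frac34]$. According to the value of $\rho$, choose two pieces $J_1$ and $J_2$ of our subdivision:
$$\begin{array}{l|ll|l}
\rho&J_1&J_2&J_1\cdot J_2\text{, to five places}\\ \hline
{[4/7,\ 0.589]}&FT(K)&FT(K)&[0.54322,\ 0.58920]\\
{[0.589,\ 0.5973]}&FT(K^+)&ZT(K^-)&[0.58449,\ 0.59757]\\
{[0.5973,\ 0.62]}&ZT(K)&ZT(K)&[0.59706,\ 0.62099]\\
{[0.62,\ 3/4]}&K^+&K^+&[0.54322,\ 0.75432]
\end{array}$$
In the second row $J_1=[0.75643,0.76759]$ and $J_2=[0.77270,0.77850]$, and their logarithms are intervals of lengths $0.0147$ and $0.0075$. In the other rows the two lengths are equal. So Lemmas~\ref{lem:hall} and~\ref{lem:thick} provide $x\in S\cap J_1$ and $y\in S\cap J_2$ with $xy=\rho$. For $n\ge2$, join the $n$th tails of $x$ and $y$ directly. The balance $\gamma_n$ of the central cut tends to $r$.

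We check the condition of Lemma~\ref{lem:direct} for each tail that begins with $Z$. If the other tail begins with $Z$ or $D$, then its value is at least $Z(m)>F(a)\ge F(R)$, as required. A tail beginning with $Z$ can meet a tail beginning with $F$ only in the second row, because $F(a)Z(a)<0.62$. In that row the two values are $F(R')$ and $Z(R)$, with $R'\in T(K^+)$ and $R\in T(K^-)$. Hence $R'<R$, and again $F(R')\ge F(R)$.

A tail beginning with $D$ occurs only in the last row, where $r>\frac7{19}$. Thus, by Lemma~\ref{lem:direct} applied to both tails, every cut has balance at most $\max\{\gamma_n,r\}$. The balance constants given by Lemma~\ref{lem:strip} therefore tend to $r$.
\end{proof}

\subsection{Ladder junctions}

For larger targets we place a ladder $H_{2k-1}$, with $k\ge3$, between the reversal of a tail of value $\alpha$ and a tail of value $\beta>\alpha$. By~\eqref{eq:ladder}, the best cut of the ladder has sides of weights $k-1+\beta$ and $k+\alpha$, the first being the lighter.

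\begin{lemma}
\label{lem:ladder}
In a ladder junction, the ratio of the lighter side to the heavier side is at most $7k/(8k+4)$ for every cut outside the ladder.
\end{lemma}

\begin{proof}
By reversal it suffices to consider the second tail, provided that we do not use the relation $\alpha<\beta$. This tail is entered with forward ratio $L=1/(2k-1+\alpha)$, so $\frac1{2k}\le L\le\frac15$. The bound $7k/(8k+4)$ is at least $\frac34$ and at least $\frac78/(1+L)$, and we show that each cut obeys one of these two smaller bounds.

If the first block is $T$, the next level has odds at most $b/(1+L)$, and case~3 of Lemma~\ref{lem:tail} bounds all later cuts.

Otherwise the first block is $XT$, and the backward ratio $R$ after $X$ satisfies $L<\frac12<R<\frac23$. Since $X(L)\in[\frac12,1]$, the level after $X$ has odds less than $\frac23$, and case~2 of Lemma~\ref{lem:tail} applies after the block. Only the internal cuts of $X$ remain. For $D$ they have balance less than $\frac25$. For $F$ the largest entry $w$ of Table~\ref{tab:weights} is $1+2R$, and for $Z$ it is $4+5R$ or $(1+2R)(3+L)$. In these three cases $N-w$ is at least $1+L$ times $2+R$, $6+4R$, and $7+3R$, respectively. So $(1+L)\,w/(N-w)$ is at most
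$$\frac{1+2R}{2+R}\le\frac78,\qquad\frac{4+5R}{6+4R}\le\frac{11}{13},\qquad\text{or}\qquad\frac{(1+2R)(3+L)}{7+3R}\le\frac{112}{135},$$
none of which exceeds $\frac78$.
\end{proof}

\begin{theorem}
\label{thm:dense}
The balance constants of the partial orders of width two are dense in $[\frac4{11},\frac12]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:low}, it remains to approximate a number $r$ for which $\rho=r/(1-r)$ lies in $[\frac34,1)$. For $k\ge3$ define
$$I_k=\left[\frac{k-1+F(m)}{k+m},\ \frac{k-1+b}{k+a}\right]=\left[1-\frac{0.91435\ldots}{k+m},\ 1-\frac{2/3}{k+a}\right].$$
The left endpoint of $I_3$ is $0.7495\ldots$, and the endpoints of $I_k$ tend to one. Moreover $I_k$ overlaps $I_{k+1}$, because $(k+1+m)/(k+a)<1.32<\frac32\cdot0.914$. So $\rho\in I_k$ for some $k\ge3$. We have $\rho\ge7k/(8k+4)$: for $k=3$ this says that $\rho\ge\frac34$, and for $k\ge4$ it follows from $\rho\ge(k-0.27)/(k+0.66)$.

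The intervals $\log(k-1+K^+)$ and $-\log(k+K^-)$ have sum $\log I_k$. The lengths of $K^+$ and $K^-$ are $0.131\ldots$ and $0.116\ldots$, so by the mean value theorem the lengths of these two images are within a factor of two. Lemmas~\ref{lem:hall} and~\ref{lem:thick} give $x\in S\cap K^-$ and $y\in S\cap K^+$ with $(k-1+y)/(k+x)=\rho$. Join the $n$th tails of $x$ and $y$ by the ladder $H_{2k-1}$. The balance of the best cut of the ladder tends to $r$, and by Lemma~\ref{lem:ladder} every cut outside the ladder has balance at most $r$. The result follows from Lemma~\ref{lem:strip}.
\end{proof}

\section{Rational values}

To attain a value exactly, we place the best cut on the first two-point level and expand its odds by a variant of the Euclidean algorithm. Ordinary continued fractions were used to construct width-two orders with prescribed numbers and ratios of linear extensions by Kravitz and Sah~\cite{KraSah21} and by Chan and Pak~\cite{ChaPak24}. They do not suffice here, because a large partial quotient gives a long ladder, which has a cut with balance close to $\frac12$. The gadgets $D$, $F$, and $G$ avoid long ladders. However, their matrices are not unimodular, so the termination of the expansion needs proof.

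\subsection{A terminating expansion}

Let $R=u/v$ be a rational number in $[\frac12,1)$, in lowest terms. A \emph{move} selects a word $X$ from the following list, and replaces $R$ by the number $R'$ for which $X(R')=R$.
$$\begin{array}{l|l|l|l}
\text{range of }R&X&R'&\text{range of }R'\\ \hline
{[1/2,\ 2/3]}&T&(v-u)/u&[1/2,\ 1]\\
(2/3,\ 7/9]&F&(3v-3u)/(3u-v)&[1/2,\ 1)\\
(7/9,\ 4/5]&TH_3&(4u-3v)/(v-u)&(1/2,\ 1]\\
(4/5,\ 40/41]&D&(2u-v)/(2v-u)&(1/2,\ 13/14]\\
(40/41,\ 1)&GT&(16u-15v)/(10v-9u)&(1/2,\ 1)
\end{array}$$
Since $D(\frac45)=\frac{13}{14}$, the second of two consecutive $D$ moves produces a number $R'\le\frac45$. In particular, there are never three consecutive $D$ moves.

\begin{lemma}
\label{lem:terminate}
From any rational number in $[\frac12,1]$, finitely many moves lead to the number $1$.
\end{lemma}

\begin{proof}
Define the \emph{size} of a fraction $u/v$ to be $u+v$ if this sum is odd, and $\frac34(u+v)$ if it is even. Cancelling a common factor can only decrease the size, so we may bound the size of $R'$ using the fractions as listed. The sums of their numerators and denominators are, in order,
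$$v,\qquad 2v,\qquad 3u-2v,\qquad u+v,\qquad 7u-5v.$$

For $T$ the new sum is at most $\frac23(u+v)$, and for $TH_3$ it is at most $\frac29(u+v)$, so the size decreases whatever the parities are. For $F$ we have $v<\frac35(u+v)$. If $u+v$ is odd, the new size is at most $\frac34\cdot2v<u+v$. If $u+v$ is even, we may cancel a factor of two, and the new size is at most $v<\frac34(u+v)$. For $GT$ the new sum is $u+v-6(v-u)$, which is smaller than the old sum and has the same parity. For $D$ the sum is unchanged, and the size does not increase.

Thus four times the size is a positive integer that never increases, and that decreases at least once in every three moves.
\end{proof}

\subsection{Exact balance}

\begin{lemma}
\label{lem:moves}
Let $R_0\in[\frac12,\frac45]$ be rational, and let $X_1,\dots,X_n$ be the words selected by the moves that lead from $R_0$ to $1$. Suppose that a strip ends with $X_1\cdots X_n\sC$, and that the first level of $X_1$ has forward ratio $1$. Then this level has backward ratio $R_0$, and every later cut has balance less than $\frac8{17}$.
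\end{lemma}

\begin{proof}
The backward ratio before the final step $\sC$ is $1$. Working backward, the ratios between the words $X_i$ are the numbers produced by the moves. We show inductively that each word is entered with a forward ratio $L\in[\frac14,1]$, and bound its cuts as we do so. Let $L'$ and $R'$ be the ratios on its last level, and recall that $R'\in[\frac12,1]$.

For $T$, we have $L'\in[\frac12,\frac45]$. For $F$, we have $L'\in[\frac23,\frac{13}{15}]$, and checking corners bounds the balance of the internal cuts by $\frac37$. For $TH_3$, the ladder is entered with a forward ratio in $[\frac12,\frac45]$. By~\eqref{eq:ladder}, the lighter side of each of its cuts is at most $\frac45$ of the heavier side, and $L'\in[\frac5{19},\frac27]$. For $GT$, the backward ratio after $G$ lies in $[\frac12,\frac23]$. Checking corners bounds the balance of the internal cuts by $\frac{23}{50}$, attained by the entry $3+7L+R+2LR$ at $(L,R)=(1,\frac12)$. The forward ratio after $G$ lies in $[\frac12,1]$, so that level has odds at most $\frac23$, and $L'\in[\frac12,\frac23]$. In all four of these cases $\frac14\le L'\le\frac{13}{15}$, and the last level has odds at most $\frac{13}{15}<\frac89$.

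For $D$, we have $L'\in[\frac23,1]$, and the internal cuts have balance at most $\frac13$. This word cannot be $X_1$, because $R_0\le\frac45$. If the previous word is also $D$, then $L'R'\le\frac45$. Otherwise $L\le\frac{13}{15}$, and $L'R'\le\frac{41}{43}\cdot\frac{13}{14}<\frac89$.
\end{proof}

\begin{theorem}
\label{thm:rational}
Every rational number in $[\frac8{17},\frac12]$ is the balance constant of a partial order of width two. Consequently, $\BB\cap[\frac8{17},\frac12]=\mathbb{Q}\cap[\frac8{17},\frac12]$.
\end{theorem}

\begin{proof}
The two-element antichain has balance constant $\frac12$. Let $r$ be any other rational number in the interval, so that $\rho=r/(1-r)$ lies in $[\frac89,1)$. The function $D^{-1}$ maps $(\frac45,1)$ onto $(\frac12,1)$ and triples the quantity $(1-R)/(1+R)$. Applying it to $\rho$ some number $j$ of times therefore gives a decreasing sequence that ends at a rational number $R_0\in(\frac12,\frac45]$. Let $X_1,\dots,X_n$ be the words given by Lemma~\ref{lem:terminate} for $R_0$, and consider the strip
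$$\sE\,D^j\,X_1\cdots X_n\,\sC.$$
The level after the first step has forward ratio $1$ and backward ratio $\rho$, so its cut has balance exactly $r$. Since $D(1)=1$, the other two-point levels of $D^j$ also have forward ratio $1$, and their odds are less than $\rho$. The internal cuts of $D^j$ have balance less than $\frac13$. By Lemma~\ref{lem:moves} all remaining cuts have balance less than $\frac8{17}$, and Lemma~\ref{lem:strip} completes the proof.
\end{proof}

For instance, $r=\frac8{17}$ leads to the ratios $\frac89,\frac7{10},\frac9{11},\frac7{13},\frac67,\frac58,\frac35,\frac23,\frac12,1$ and to the strip $\sE\,DFDTDT^4\,\sC$. The resulting partial order has $16$ elements and $2754$ linear extensions, which its two minimal elements split into $1296$ and $1458$.

\section{Conclusions}

We have determined the closure of the set of balance constants from $\frac4{11}$ to $\frac12$, and the set itself from $\frac8{17}$ to $\frac12$. These results do not give a complete description of $\BB$. Any further gap lies below $\frac4{11}\approx0.3636$, but we do not know where between $\frac13$ and $\frac4{11}$ the last gap ends, nor which rational numbers between $\frac4{11}$ and $\frac8{17}$ are attained. Larger collections of gadgets might lower both of our thresholds. It would be interesting to know whether the two best possible thresholds coincide, or whether some rational number in the interior of the closure of $\BB$ fails to be a balance constant.

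\raggedright
\begin{thebibliography}{99}

\bibitem{Agu26}
A.~Aguilera.
A gap above one third in the balance constants of finite posets.
arXiv:2612.27594, 2026.

\bibitem{Bri99}
G.~Brightwell.
Balanced pairs in partial orders.
\emph{Discrete Mathematics} 201:25--52, 1999.

\bibitem{ChaPak24}
S.~H. Chan and I.~Pak.
Linear extensions and continued fractions.
\emph{European Journal of Combinatorics} 122, 2024.

\bibitem{Che18}
E.~Chen.
A family of partially ordered sets with small balance constant.
\emph{Electronic Journal of Combinatorics} 25(4):P4.43, 2018.

\bibitem{DolMen26}
E.~Dolores-Cuenca and J.~L. Mendoza-Cortes.
Serendipitous posets with small balance constants.
arXiv:2612.29035, 2026.

\bibitem{Epp14}
D.~Eppstein.
Antimatroids and balanced pairs.
\emph{Order} 31:81--99, 2014.

\bibitem{Hal47}
M.~Hall, Jr.
On the sum and product of continued fractions.
\emph{Annals of Mathematics} 48:966--993, 1947.

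\bibitem{KraSah21}
N.~Kravitz and A.~Sah.
Linear extension numbers of $n$-element posets.
\emph{Order} 38:49--66, 2021.

\bibitem{Lin84}
N.~Linial.
The information-theoretic bound is good for merging.
\emph{SIAM Journal on Computing} 13:795--801, 1984.

\bibitem{New79}
S.~E. Newhouse.
The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms.
\emph{Publications Math\'ematiques de l'IH\'ES} 50:101--151, 1979.

\bibitem{Pec19}
M.~Peczarski.
The worst balanced partially ordered sets---ladders with broken rungs.
\emph{Experimental Mathematics} 28:181--184, 2019.

\bibitem{Sah21}
A.~Sah.
Improving the $\frac13$--$\frac23$ conjecture for width two posets.
\emph{Combinatorica} 41:99--126, 2021.

\end{thebibliography}
\end{document}
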